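# Slope blow-up without touchdown, and a Lipschitz continuation criterion, for the MEMS free boundary problem with curvature

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $I=(-1,1)$, $q\in(2,\infty)$ and $\lambda,\varepsilon>0$. We study the model of Escher, Laurençot and Walker [1]:

$$
\begin{aligned}
&u_t-\partial_x\Big(\frac{u_x}{\sqrt{1+\varepsilon^2u_x^2}}\Big)=-\lambda\,(\varepsilon^2\psi_x^2+\psi_z^2)\big|_{z=u},\qquad u(t,\pm1)=0,\quad u(0)=u^0,\\
&\varepsilon^2\psi_{xx}+\psi_{zz}=0\ \text{ in }\Omega(u)=\{x\in I,\ -1<z<u\},\qquad \psi=\frac{1+z}{1+u}\ \text{ on }\partial\Omega(u).
\end{aligned}\tag{1.1}
$$

The *semilinear model* is (1.1) with the curvature term replaced by $u_{xx}$.

Let $\mathcal A$ be the set of $u^0\in W^2_q(I)$ with $u^0(\pm1)=0$ and $u^0>-1$. For $M\ge1$ and $\kappa\in(0,1)$, put
$$\mathcal A(M,\kappa)=\{u^0\in\mathcal A:\ \varepsilon\|u^0_x\|_\infty\le M,\ u^0\ge-1+\kappa\}.$$

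### Previous results

The main theorem of [1], Theorem 1.1, gives for each $u^0\in\mathcal A$ a unique maximal solution $u\in C([0,T_m),W^2_q)\cap C^1([0,T_m),L_q)$. It also gives two statements about $T_m$.

- If $T_m<\infty$, then the membrane touches down ($\inf u=-1$) or $\|u(t)\|_{W^2_q}$ is unbounded.
- $T_m=\infty$ if both $\lambda$ and $\|u^0\|_{W^2_q}$ are small. Theorem 1.4 of [1] allows large $u^0\le0$ if $\varepsilon$ and $\lambda$ are both small, in terms of the $W^2_q$ norm and the initial gap.

In [2] the same authors proved that $T_m<\infty$ if $\lambda>1/\varepsilon$ and $u^0\le0$. They left open whether a singularity must be a touchdown, and suggested that a norm blow-up would mean that the membrane ceases to be a graph.

For fourth-order models with bending, Laurençot and Walker proved that touchdown is the only singularity [4, 6]. For the semilinear model this was conjectured in [3], and it is recorded as open in [5] and [6, Remark 2.3]. I know of no later progress on this question for either second-order model.

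### New results

The first theorem removes the $W^2_q$ norm from both statements of [1, Theorem 1.1] above.

**Theorem 1.** *Let $\varepsilon>0$, $M\ge1$, $\kappa\in(0,1)$ and $u^0\in\mathcal A(M,\kappa)$.*

*(a) For every $\lambda>0$, $T_m$ is bounded below by a positive number depending only on $\lambda,\varepsilon,M,\kappa$. If $T_m<\infty$, then*
$$\lim_{t\uparrow T_m}\Big(\|u_x(t)\|_\infty+\Big\|\frac1{1+u(t)}\Big\|_\infty\Big)=\infty .$$

*(b) There is $\lambda_*=\lambda_*(\varepsilon,M,\kappa)>0$ such that, for $\lambda\le\lambda_*$, the solution is global, is bounded in $W^2_q$, and stays in $\mathcal A(M+1,\kappa/2)$.*

The second theorem shows that the slope cannot be dropped from (a) or from (b). Touchdown is **not** the only singularity of (1.1), at any voltage and any aspect ratio.

**Theorem 2.** *Let $\lambda,\varepsilon,\delta>0$, $1\le p<8/3$ and $\bar u\in\mathcal A$. There is $0\le\zeta\in C_c^\infty(I)$ with $\|\zeta\|_{W^1_p}<\delta$ such that $u^0=\bar u-\zeta\in\mathcal A$ and the corresponding solution satisfies*
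$$T_m<\delta,\qquad \sup_{t<T_m}\|u(t)-\bar u\|_\infty<\delta,\qquad \inf_{[0,T_m)\times I}(1+u)>0,\qquad \lim_{t\uparrow T_m}\|u_x(t)\|_\infty=\infty .$$

In particular, data that lose the slope bound without touching down are $H^1$-dense in $\mathcal A$.

The same estimates give the opposite answer for the semilinear model when $\lambda\varepsilon^2$ is small.

**Theorem 3.** *There is an absolute constant $\mu_0>0$ with the following property. For the semilinear model with $\lambda\varepsilon^2\le\mu_0$ and $u^0\in\mathcal A$, $u^0\le0$,*
$$T_m<\infty\quad\Longrightarrow\quad\liminf_{t\uparrow T_m}\ \min u(t)=-1 .$$

For such data, the proof of [5, Theorem 1.1] gives $T_m<\infty$ when $\sqrt\lambda>(1+\pi^2\varepsilon^2/2)(1+\pi^2(1+\varepsilon^2)/4)$. So the semilinear membrane does touch down in finite time if $\lambda>(1+\pi^2/4)^2$ and $\varepsilon$ is small enough, depending only on $\lambda$.

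The data in Theorem 2 come from a threshold argument, and I do not claim that they form an open set. I also do not decide whether touchdown ever occurs in (1.1), or whether Theorem 3 holds for large $\lambda\varepsilon^2$.

### Methods

Section 3 bounds the electrostatic force from above and below without using second derivatives of $u$. It combines Rellich's identity, already used in [2], with the classical device of taking powers of a holomorphic function with values in a half-plane.

Section 5 proves a slope estimate under rough forcing. It is a three-point relative of the multi-point maximum principles of Kruzhkov, Andrews–Clutterbuck [9] and Ishii–Lions [10].

Section 7 uses boundary detachment, a mechanism familiar from local prescribed mean curvature flows [11], and a threshold argument in the spirit of [12].

## 2. Notation and quoted results

Put $\ell=2/\varepsilon$, $\mu=\lambda\varepsilon^2$, $\phi(s)=s/\sqrt{1+s^2}$, and
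$$v(t,x)=-u(\varepsilon^2t,\varepsilon x-1),\qquad W(t,x,y)=1-\psi(\varepsilon^2t,\varepsilon x-1,-y).$$
Then $W$ is harmonic in $D=\{0<x<\ell,\ v(x)<y<1\}$. It vanishes on the graph $\Gamma$ of $v$, and it equals $y$ on the walls $x=0$, $x=\ell$ and on the plate $y=1$. The evolution equation becomes
$$v_t=\phi(v_x)_x+\mu g,\qquad g=g(v)=|\nabla W|^2\big|_\Gamma,\qquad v(t,0)=v(t,\ell)=0.\tag{2.1}$$

From now on $T_m$ refers to the new time variable. We call $v$ *admissible* if it corresponds to an element of $\mathcal A$. Such a $v$ is $C^{1,1/2}$. The class $\mathcal A(M,\kappa)$ corresponds to
$$|v_x|\le M,\qquad v\le1-\kappa.\tag{2.2}$$

When convenient, we extend $v$ and $f=\mu g$ to odd $2\ell$-periodic functions. Then $v_t=\phi(v_x)_x+f$ on $\mathbb R$, with the same local regularity. We write $[\,\cdot\,]_\theta$ for the spatial Hölder seminorm.

We use the following facts from [1], numbered as in the arXiv version. The space $W^\sigma_{q,D}$ includes the Dirichlet condition when $\sigma>1/q$.

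**(E1)** (Theorem 1.1 and its proof.) There are $t_0\in(0,1]$ and $C$ such that $T_m>t_0$ and $\|v(t)\|_{W^2_q}\le C$ on $[0,t_0]$. They depend on $v^0$ only through upper bounds for $\|v^0\|_{W^2_q}$ and $(1-\max v^0)^{-1}$.

**(E2)** (Proposition 2.1 and Sobolev embedding.) Let $\xi=1/(2q)$. On $W^2_q$-bounded sets of admissible functions bounded above by $1-\kappa$,
$$\|g(v)-g(w)\|_{L_q}\le C\|v-w\|_{W_q^{2-\xi}}.$$

**(E3)** (Proposition 3.2.) Let $v\in C^\rho(J,W^{3/2}_{q,D})$ for some $\rho>0$ and a compact interval $J$. Then $\phi'(v_x)\partial_x^2$ generates an evolution operator $\mathcal U$ with
$$\|\mathcal U(t,s)\|_{W^\sigma_{q,D}\to W^{\sigma'}_{q,D}}\le C(t-s)^{(\sigma-\sigma')/2},\qquad 0\le\sigma\le\sigma'\le2,\quad \sigma,\sigma'\ne1/q.$$
The constant depends on $v$ and $J$ only through this Hölder norm and $|J|$.

## 3. The electrostatic force

In this section $v$ is a fixed admissible function.

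The harmonic function $U=y-W$ equals $v$ on $\Gamma$ and vanishes on the rest of $\partial D$. The maximum principle gives $0\le W\le1$ and
$$\pm v\le Mx\ \Rightarrow\ \pm U\le Mx,\qquad \pm v\le M(\ell-x)\ \Rightarrow\ \pm U\le M(\ell-x).\tag{3.1}$$

Assume (2.2). Let $z_0=(x_0,v(x_0))$, $B_r=B_r(z_0)$ and $d=d(x_0)=\min\{x_0,\ell-x_0,\kappa\}$. The disc $B_d$ meets $\partial D$ only in $\Gamma$. From (3.1) and $W\le1$ we get
$$W\le4Md/\kappa\quad\text{in }D\cap B_d.\tag{3.2}$$
If $r\le d$ and $r^\theta[v_x]_\theta\le L$, the scaled boundary $C^{1,\theta}$ estimate [7, Corollary 8.36] gives
$$\sup_{D\cap B_{r/2}}|\nabla W|+r^\theta[\nabla W]_{\theta,\,D\cap B_{r/2}}\le \frac{C(M,L,\theta)}r\sup_{D\cap B_r}W.\tag{3.3}$$

The gradient $\nabla W$ is continuous on $\overline D\setminus\{(0,0),(\ell,0)\}$. At the corners on the plate this follows by odd reflection of $U$.

The gradient is also bounded. Indeed, near $(0,0)$ we have $|W(z)|\le C|z|$ by (3.1). In the annulus $r/2<|z|<2r$, the wall and $\Gamma$ are at distance at least $cr$ from each other. So the scaled interior and boundary estimates bound $\nabla W$ uniformly in $r$. The corner $(\ell,0)$ is the same.

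We have $W_y=1$ on the walls, and $W_y\ge0$ on $\Gamma$ and on the plate. The maximum principle for bounded harmonic functions therefore gives $W_y>0$ in $D$. Comparing $W$ with $(y-1+\kappa)/\kappa$ gives $W_y(x,1)\le1/\kappa$.

**Lemma 4.** *Assume (2.2) and $[v_x]_\theta\le L\rho^{-\theta}$, where $0<\theta\le1/2$ and $0<\rho\le1$. Then $g\le C\rho^{-\beta}$, with $\beta=\beta(M)\in(0,1)$ and $C=C(M,\kappa,L,\theta)$. If $\rho=1$, then also*
$$|g(x)-g(x_0)|\le C\big(|x-x_0|/d(x_0)\big)^{\sigma}\qquad(0<\sigma\le\theta).\tag{3.4}$$

*Proof.* Put $\vartheta_M=\pi/2+\arctan M<\pi$ and fix $\gamma\in(1/2,\pi/(2\vartheta_M))$. Use polar coordinates $(r,\varphi)$ at $z_0$, with $\varphi$ measured from the positive $y$-direction. Then $|\varphi|<\vartheta_M$ in $D$, so the harmonic function $r^\gamma\cos\gamma\varphi$ is at least $cr^\gamma$ there.

By (3.2) and comparison, $W\le Cd(r/d)^\gamma$ in $D\cap B_d$. Now (3.3) with $r=\min\{d,\rho\}$ gives the first claim, with $\beta=2-2\gamma$.

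If $\rho=1$, then (3.3) with $r=d$ gives (3.4) for $|x-x_0|\le cd$. For other $x$ it follows from the boundedness of $g$. ∎

The function $H=-W_x+iW_y$ of $z=x+iy$ is bounded and holomorphic, with values in the upper half-plane. So for $p\ge2$ the form $-\operatorname{Re}(H^p\,dz)$ is closed.

On $\Gamma$ we have $H=\sqrt g\,e^{i\vartheta}$ and $dz=ie^{-i\vartheta}dx/\sin\vartheta$, where $\cot\vartheta=v_x$ and $0<\vartheta<\pi$. On the walls $H=U_x+i$, and on the plate $H=iW_y$. Integration around $\partial D$ gives
$$
\begin{aligned}
\int_0^\ell g^{p/2}\,\frac{\sin((p-1)\vartheta)}{\sin\vartheta}\,dx
={}&\int_0^1\operatorname{Im}\big[(U_x(0,y)+i)^p-(U_x(\ell,y)+i)^p\big]dy\\
&-\cos\frac{p\pi}2\int_0^\ell W_y(x,1)^p\,dx .
\end{aligned}\tag{3.5}
$$

We also need a bound on the wall. With an absolute constant $c_0$,
$$v\le Bx^{3/5}\quad\Longrightarrow\quad U_x(0,y)\le c_0\big(1+\ell^{-1}+B^{5/3}y^{-2/3}\big).\tag{3.6}$$
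To see this, take the half-disc in $\{x>0\}$ with centre $(0,y_0)$ and radius $r=\min\{y_0/2,\ \ell,\ (y_0/2B)^{5/3}\}$. It does not meet $\Gamma$. On its intersection with $D$ we have $U\le2y_0$, and $U$ vanishes on the wall and on the plate. So $U$ is at most $2y_0$ times the harmonic measure of the semicircle. Hence $U_x(0,y_0)\le Cy_0/r$ with $C$ absolute, which is (3.6).

The next lemma requires no upper bound on the slope.

**Lemma 5.** *Suppose $v_x\ge-M$, $v\le1-\kappa$ and $v\le Bx^{3/5}$. There are $\alpha=\alpha(M)\in(0,1/2)$ and $K_0=K_0(M,\kappa,B,\ell)$ such that the odd periodic extension $f$ of $\mu g$ satisfies*
$$\Big|\int_Jf\Big|\le\mu K_0|J|^\alpha\quad\text{for every interval }J.$$

*Proof.* Choose $p\in(2,5/2)$ with $(p-1)\vartheta_M<\pi$. On $\Gamma$ we have $\vartheta\le\vartheta_M$, so the weight on the left of (3.5) is at least $c(M)>0$.

Since $-Mx\le v\le M(\ell-x)$, (3.1) gives $U_x\ge-M$ on both walls. For $s\ge-M$,
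$$-C\le\operatorname{Im}(s+i)^p\le C(1+s_+)^{p-1}.$$
Because $2(p-1)/3<1$, (3.6) now bounds the right side of (3.5) from above. Hence $\|g\|_{L_{p/2}}\le C$.

Hölder's inequality gives the claim with $\alpha=1-2/p$ when $|J|\le2\ell$. This suffices because $f$ has mean zero over a period. ∎

In particular, Lemma 5 applies under (2.2), with $B=M\ell^{2/5}$.

**Lemma 6.** *Let $m\ge\max\{M,5\}$ and $0<X<\ell$. Suppose $v\ge-Mx$ on $[0,\ell]$ and $v\ge mx$ on $[0,X]$. Then*
$$\int_0^{x_0}g\,dx\ge\frac{m^2x_0}4\qquad(0<x_0\le X).$$

*Proof.* Note that $mX\le v(X)<1$. The boundary of $D'=D\cap\{x<X,\ y<mX\}$ is contained in the union of the left wall, $\Gamma$ and the line $y=mX$. The harmonic function
$$U-mx+4mX\sin(x/X)\,e^{y/X-m}$$
vanishes on the wall and is nonnegative on the rest of $\partial D'$. On $y=mX$ this follows from $U\ge-Mx$ and $\sin s\ge s/2$ on $[0,1]$. So the function is nonnegative in $D'$, and
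$$U_x(0,y)\ge m(1-4e^{-m/2})\ge m/2\qquad(0<y\le mX/2).\tag{3.7}$$

Let $\Phi$ be the Lipschitz function on $\overline D$ with $\Phi(0,0)=0$ and
$$d\Phi=-\operatorname{Re}(H^2dz)=|\nabla W|^2dx-2W_x\,dW.$$
Then $d\Phi=g\,dx$ on $\Gamma$, and $d\Phi=2U_x\,dy$ on the wall.

Put $c=m/2$. Since $W_y>0$, the equation $W=c(x_0-x)$ defines a graph over $0<x<x_0$ that joins $(0,cx_0)$ to $(x_0,v(x_0))$. Along this graph,
$$\frac{d\Phi}{dx}=|\nabla W|^2+2cW_x\ge-c^2.$$
With (3.7) we obtain
$$\int_0^{x_0}g\,dx=\Phi(x_0,v(x_0))\ge2\int_0^{cx_0}U_x(0,y)\,dy-c^2x_0\ge c^2x_0 .\qquad∎$$

## 4. A bounded slope implies regularity

**Proposition 7.** *Suppose a solution satisfies (2.2) on $[0,T)$, where $T\le T_m$. Then $\sup_{t<T}\|v(t)\|_{W^2_q}\le C$, where $C$ depends only on $M,\kappa,\mu,\ell,q$ and a bound for $\|v^0\|_{W^2_q}$. In particular, $T_m>T$ if $T$ is finite.*

*Proof.* The function $w=v_x$ is a bounded weak solution on $\mathbb R$ of
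$$w_t=(aw_x+f)_x,\qquad a=\phi'(v_x)\in[\phi'(M),1].$$
By the De Giorgi–Nash estimate [8, Chapter III, Theorem 10.1], there is $\theta\in(0,1/2]$ with the following property. If $r|f|\le\mu$ on a backward parabolic cylinder of radius $r$, then the parabolic $\theta$-Hölder seminorm of $w$ on the half-size cylinder is at most $Cr^{-\theta}$.

Fix $T'<T$, and put
$$s(t)=\min\{t,1\}^{1/2},\qquad A=\sup_{t\le T'}s(t)\|g(t)\|_\infty.$$
By Lemma 4, $A$ is finite. For $0<t\le T'$ take $r=s(t)/(2+2A)$. Then $r|f|\le\mu$ during $[t-r^2,t]$, so $[v_x(t)]_\theta\le Cr^{-\theta}$. Lemma 4 gives $\|g(t)\|_\infty\le Cr^{-\beta}$, and hence
$$A\le C(1+A)^\beta.$$
Since $\beta<1$, $A$ is bounded independently of $T'$.

Let $t_0$ be as in (E1). For $t\ge t_0/8$, we now know that $f$ is bounded and $a$ is uniformly Hölder continuous. Apply the interior $L_p$ estimates to $v_t=av_{xx}+f$ with $p$ large, and then the parabolic Sobolev embedding [8, Chapter IV, §§9–10, and Chapter II, Lemma 3.3]. This bounds $v_x$ in $C_{t,x}^{3/8,\,3/4}$ for $t\ge t_0/4$.

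Thus $v$ is bounded in $C_t^{1/16}C_x^{1,5/8}\subset C_t^{1/16}W_q^{3/2}$ for these times. So (E3) holds uniformly on subintervals of length at most one.

Next apply (3.4) with $\sigma=1/(2q)$. Since
$$\iint|x-x_0|^{-3/4}\,d(x_0)^{-1/2}\,dx\,dx_0<\infty,$$
it bounds $g(t)$ in $W_q^{1/(4q)}$. For $t\ge t_0$, variation of constants on $[t-t_0/2,t]$ gives
$$\|v(t)\|_{W^2_q}\le Ct_0^{-1}\|v(t-t_0/2)\|_{L_q}+C\int_0^{t_0/2}s^{-1+1/(8q)}ds\le C.$$
The bound for $t\le t_0$ and the last assertion follow from (E1). ∎

**Lemma 8.** *Suppose admissible data $v_n^0$ converge in $W^2_q$ to an admissible $v^0$, and let $T<T_m(v^0)$. Then $T_m(v_n^0)>T$ for large $n$, and $v_n\to v$ in $C([0,T],C^1)$.*

*Proof.* Choose $M,\kappa$ such that $v$ satisfies (2.2) strictly on $[0,T]$. As long as $t\le T$ and $v_n$ satisfies (2.2), Proposition 7 bounds $v_n$ in $W^2_q$ uniformly in $n$. The difference $w=v_n-v$ solves
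$$w_t-\phi'(v_x)w_{xx}=\big(\phi'(v_{n,x})-\phi'(v_x)\big)v_{n,xx}+\mu\big(g(v_n)-g(v)\big).$$
By (E2) and $W_q^{2-\xi}\subset C^1$, the right side has $L_q$ norm at most $C\|w\|_{W_q^{2-\xi}}$. By interpolation, $v$ satisfies the hypothesis of (E3). So (E3) and the singular Gronwall inequality give
$$\|w(t)\|_{W_q^{2-\xi}}\le C\|w(0)\|_{W_q^{2-\xi}}.$$
For large $n$, (2.2) therefore stays strict for $v_n$, and Proposition 7 continues $v_n$ beyond $T$. ∎

## 5. A three-point maximum principle

In this section $v\in C([0,T],W^2_{q,\rm loc})\cap C^1([0,T],L_{q,\rm loc})$ is any spatially periodic solution of
$$v_t=\phi(v_x)_x+f,\qquad\Big|\int_Jf(t)\Big|\le K|J|^\alpha\ \text{ for all intervals }J,\tag{5.1}$$
where $K>0$ and $0<\alpha<1/2$. This class is invariant under $v\mapsto-v$.

Let $P(t,x)=\int_0^xv$. For $x_0<x_1<x_2$ put $a=x_1-x_0$, $b=x_2-x_1$, $r=a+b$, and
$$S=S[v]=\frac2r\Big(\frac{P(x_2)-P(x_1)}b-\frac{P(x_1)-P(x_0)}a\Big).$$
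By the Hermite–Genocchi formula, $S$ is the mean of $v_x(\sum s_ix_i)$ over the simplex $s_i\ge0$, $\sum s_i=1$. So $S$ extends to a continuous symmetric function of $(x_0,x_1,x_2)$, equal to $v_x$ on the diagonal. It is linear in $v$, and
$$S[v]\le\sup v_x,\qquad|S[v]|\le4\|v\|_\infty/r.\tag{5.2}$$

**Lemma 9.** *Let $M\ge1$, $\nu=\phi'(M+2)$ and $A=K/(\alpha\nu)$. Let $R>0$ satisfy $AR^\alpha\le1/4$, and let $0\le\tau<\nu$. Assume that*

1. *$S\le M+\tau^2/r$ for $t=0$ and $0<r\le R$;*
2. *$S<M+1/4$ for $r=R$ and $0\le t\le T$.*

*Then $v_x\le M+1$ for $\tau\le t\le T$.*

*Proof.* Put $k(t)=M+1-\frac12e^{-4t}$, $\eta(t)=(\tau-t)_+^2$, and
$$\omega(t,r)=k(t)-Ar^\alpha+\eta(t)/r.$$
At $r=0$, set $\omega=\infty$ if $\eta>0$ and $\omega=k$ if $\eta=0$. Then $\omega$ is lower semicontinuous, and $\omega\ge M+1/4+\eta/r$ for $0<r\le R$. It suffices to prove $S<\omega$ for $0\le r\le R$.

Suppose this fails. By periodicity and assumption 1, there is a first time $t>0$ at which $S\ge\omega$ for some triple. At this time $S\le\omega$ for all triples with $0<r\le R$. By assumption 2, the contact triple has $r<R$.

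*The three points are distinct.* If $r=0$ at a point $x$, then $\eta=0$ and $v_x(x)\ge k$. Since $v_x\in C^{1/2}$,
$$k-Ch^{1/2}\le S(x-h,x,x+h)\le k-A(2h)^\alpha,$$
which is false for small $h$.

If $x_0=x_1<x_2$, then $S$ is $C^1$ near this triple and symmetric in $x_0,x_1$. Replacing these points by $x_0-h$ and $x_0+h$ changes $S$ by $o(h)$, but lowers $\omega$ by at least $ch$. This contradicts $S\le\omega$. The case $x_0<x_1=x_2$ is the same.

*Slopes at the contact points.* Put $\Omega=r\omega$, which is concave in $r$. As $x_2$ varies, $S\le\omega$ says that $P(x_2)-\frac12b\,\Omega$ lies below an affine function, and there is equality at the contact point. The same holds for $P(x_0)-\frac12a\,\Omega$ as $x_0$ varies. Taking second derivatives gives
$$v_x(x_0)\le\Omega_r,\qquad v_x(x_2)\le\Omega_r.$$
As $x_1$ varies, $r$ is fixed and
$$aP(x_2)+bP(x_0)-rP(x_1)\le\tfrac12ab\,\Omega.$$
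Taking second derivatives gives $v_x(x_1)\ge\omega$.

We have $\Omega_r=k-(1+\alpha)Ar^\alpha>0$ and $\omega-\Omega_r=\alpha Ar^\alpha+\eta/r$. Also $\Omega_r+\alpha Ar^\alpha\le M+1$, and $\phi'\ge\nu$ on $[0,M+2]$. Therefore
$$\phi(\omega)-\phi(\Omega_r)\ge Kr^\alpha+\nu\min\{1,\eta/r\}.$$

*The time derivative.* By (5.1), for $j=0,2$,
$$P_t(x_j)-P_t(x_1)\le\phi(\Omega_r)-\phi(\omega)+Kr^\alpha\le-\nu\min\{1,\eta/r\}.$$
Since $ab\le r^2/4$, it follows that
$$S_t\le-8\nu r^{-2}\min\{1,\eta/r\}.$$
At a first contact we must have $S_t\ge\omega_t=k'-2s/r$, where $s=(\tau-t)_+$. Here $k'>0$. Moreover $k'\ge1$ when $s>0$, because $\tau<\nu\le10^{-3/2}$.

If $r>2s$, then $\omega_t>0\ge S_t$. If $r\le2s$, then $\min\{1,s^2/r\}\ge r/4$, and so $S_t\le-2\nu/r<\omega_t$. Both cases are contradictions. ∎

**Lemma 10.** *There are $\tau_0\in(0,1)$ and $C_1\ge1$, depending only on $M,K,\alpha$, with the following property. Let $0<\tau\le\tau_0$ and $T\le2\tau$, and let $\bar v$ be $M$-Lipschitz. Suppose that $v$ satisfies (5.1) and $v_x\ge-M-2$ on $[0,T]$, and that*
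$$v_x(0,\cdot)\ge-M,\qquad\|v(0)-\bar v\|_\infty\le\tau^2/4.$$
*Then, for $t\in[0,T]$,*
$$\|v(t)-\bar v\|_\infty\le C_1\sqrt\tau,\qquad v_x(t)\ge-M-1,\qquad v_x(t)\le M+1\ \text{ if }t\ge\tau.$$

*Proof.* Put $h=\sqrt\tau$. Since $|\phi|\le1$, the mean of $v$ over an interval of length $h$ changes by at most $2\tau(2+K)/h$ during $[0,T]$. The one-sided slope bound gives
$$\frac1h\int_{x-h}^xv-(M+2)h\le v(x)\le\frac1h\int_x^{x+h}v+(M+2)h.$$
At time zero, both means are within $Mh+\tau^2/4$ of $\bar v(x)$. This proves the first estimate.

Let $\nu$ and $A$ be as in Lemma 9, and define $R$ by $AR^\alpha=1/4$. Choose $\tau_0<\nu$ with $4C_1\sqrt{\tau_0}/R<1/4$. By (5.2), $|S|<M+1/4$ at $r=R$, and $S\le M+\tau^2/r$ at $t=0$.

Lemma 9 now gives the third estimate. Applied to $-v$, with $0$ in place of $\tau$, it gives the second. ∎

## 6. Proof of Theorem 1

Let $v^0$ satisfy (2.2). Consider any interval $[0,T]\subset[0,T_m)$ on which
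$$|v_x|\le M+2,\qquad v\le1-\kappa/2.\tag{6.1}$$
By Lemma 5, (5.1) holds there with $K=\mu K_0$, where $K_0$ and $\alpha$ depend only on $M,\kappa,\ell$.

**(a)** Choose $\tau\le\tau_0$ with $C_1\sqrt\tau<\kappa/2$. If $T\le2\tau$, apply Lemma 10 to $\pm v$ with $\bar v=\pm v^0$. It shows that both inequalities in (6.1) are strict on $[0,T]$. By continuity and Proposition 7, $T_m>2\tau$.

Suppose that $T_m<\infty$ and the limit in (a) fails. Then (2.2) holds, with some fixed constants, at a sequence of times $t_n\uparrow T_m$. Restarting at $t_n$ contradicts the lower bound just proved.

**(b)** Take $R=4(M+2)\ell$. Under (6.1), (5.2) gives $|S|\le1$ at $r=R$. For small $\mu$ we have $AR^\alpha\le1/4$. Lemma 9, applied to $\pm v$ with $\tau=0$, gives $|v_x|\le M+1$ on $[0,T]$.

Test (2.1) with $w=(v-1+\kappa)_+$, which vanishes at $t=0$ and at both endpoints. Since $\|g\|_{L_1}\le K_0\ell^\alpha$,
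$$\frac12\frac d{dt}\|w\|_2^2\le-c\|w_x\|_2^2+C\mu\|w\|_\infty\le-c'\|w\|_2^2+C\mu^2.$$
Hence $\|w\|_2\le C\mu$, and $\|w\|_\infty^3\le C\|w_x\|_\infty\|w\|_2^2\le C\mu^2$. These constants depend only on $M,\kappa,\ell$.

For small $\mu$, (6.1) is therefore strict on $[0,T]$, whatever $T$ is. Continuity and Proposition 7 complete the proof. ∎

## 7. Proof of Theorem 2

We first show that a steep end forces a quick breakdown of some kind.

**Lemma 11.** *There are $C_2,C_3,X_0>0$, depending only on $M,\mu,\ell$, with the following property. Suppose that, for some $t_*<T_m$ and $0<X\le X_0$,*
$$v_x(t_*,\cdot)\ge-M,\qquad v(t_*,X)\ge C_2X^{5/8}.$$
*Then $T_m\le t_*+C_3X^{5/4}$.*

*Proof.* We may take $t_*=0$. Put
$$C_3=48+64\mu^{-3/2},\qquad C_2=2M+3+C_3+4\mu^{-1/2},\qquad m=X^{-1/4},\qquad\rho=X^{5/8}.$$
Choose $X_0$ so that $m\ge\max\{M,5\}$ and $X+2\rho<\ell$. Suppose, for a contradiction, that $T_m>t_2:=C_3X^{5/4}$.

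Since $g\ge0$, $v$ is a supersolution of $v_t=\phi(v_x)_x$. If $\underline v$ is a subsolution on $[x',x'']$, then $w=(\underline v-v)_+$ satisfies
$$\frac12\frac d{dt}\int_{x'}^{x''}w^2\le\Big[w\big(\phi(\underline v_x)-\phi(v_x)\big)\Big]_{x'}^{x''}.\tag{7.1}$$
Taking $\underline v=-Mx$ on $[0,\ell]$ shows that $v\ge-Mx$ at all times.

*Step 1: the value at $X$ stays large.* On $[X,X+2\rho]$ consider the translating semicircle
$$\underline v=v(0,X)-(2M+1)\rho-t/\rho+\sqrt{\rho^2-(x-X-\rho)^2}.$$
It solves the unforced equation and starts below $v$. Its flux $\phi(\underline v_x)$ is $1$ at the left end and $-1$ at the right end, so the right side of (7.1) is nonpositive. Hence $v\ge\underline v$. Since $\rho\ge X^{3/4}$, this gives
$$v(t,X)\ge(2+4\mu^{-1/2})X^{3/4}\qquad(0\le t\le t_2).\tag{7.2}$$

*Step 2: a linear lower bound.* On $[0,X]$ take
$$\underline v=mx+\frac{mx^2}X-\Big(3mX-\frac t{16m^2X}\Big)_+.$$
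This is a subsolution, because
$$\phi(\underline v_x)_x\ge(10m^2)^{-3/2}\,\frac{2m}X\ge\frac1{16m^2X}.$$
It starts below $-Mx$ and is nonpositive at $x=0$. At $x=X$ it is at most $2X^{3/4}$, which is below $v$ by (7.2).

Hence $v\ge mx$ on $[0,X]$ for $t_1\le t\le t_2$, where $t_1=48m^3X^2=48X^{5/4}$. For these times, Lemma 6 shows that $P=\int_0^xv$ satisfies
$$P_t=\phi(P_{xx})-\phi(v_x(t,0))+\mu\int_0^xg\ >\ \phi(P_{xx})-1+\frac{\mu m^2x}4\qquad(0<x\le X).\tag{7.3}$$

*Step 3: a barrier with infinite slope.* Put
$$\Lambda=\frac2{m\sqrt\mu},\qquad s(t)=X^{1/2}-\frac{\mu m^2}{32\Lambda}(t-t_1),\qquad Q=\frac43\Lambda\big(x^{3/2}-s^3\big).$$
The function $s$ vanishes exactly at $t=t_2$. At $t=t_1$ we have $P>Q$ on $[0,X]$. Suppose that $P$ and $Q$ first touch at a time $t<t_2$ and a point $x$.

Since $P\ge0$, we have $x\ge s^2>0$. Also $x\ne X$, because (7.2) gives $P_x(X)>4\mu^{-1/2}X^{3/4}=Q_x(X)$. So the contact is interior, and there
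$$P_{xx}\ge Q_{xx}=\Lambda x^{-1/2},\qquad P_t\le Q_t.$$
But $1-\phi(\sigma)\le1/(2\sigma^2)$ for $\sigma>0$, so (7.3) gives
$$P_t>-\frac x{2\Lambda^2}+\frac{\mu m^2x}4=\frac{\mu m^2x}8\ge\frac{\mu m^2s^2}8=Q_t.$$
Thus no contact occurs, and $P(t_2,x)\ge\frac43\Lambda x^{3/2}$. This is impossible, because $v(t_2)$ is Lipschitz and vanishes at $0$. ∎

Let $\bar v$ correspond to $\bar u$. Choose $\kappa\in(0,1)$ with $\bar v\le1-\kappa$, and put
$$M=1+\|\bar v_x\|_\infty,\qquad B=(M+1)\ell^{2/5}+2.$$
Fix constants in the following order:

- $\alpha$ and $K=\mu K_0$ from Lemma 5, with parameters $(M+2,\kappa/2,B)$;
- $\tau_0$ and $C_1$ from Lemma 10, with parameters $(M,K,\alpha)$;
- $C_2,C_3,X_0$ from Lemma 11, with $M+2$ in place of $M$.

Put $X_\tau=(\tau/C_3)^{4/5}$. Let $\tau\in(0,\tau_0]$ be any number so small that
$$2\tau<T_m(\bar v),\qquad C_1\sqrt\tau<\kappa/2,\qquad X_\tau\le X_0,\qquad\max\{C_2,\,C_1C_3^{1/2}\}\,X_\tau^{1/40}\le1.$$

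**Claim.** *Let $v^0$ be admissible, with $v^0_x\ge-M$ and $\|v^0-\bar v\|_\infty\le\tau^2/4$. If $T_m(v^0)>2\tau$, then*
$$\|v(t)-\bar v\|_\infty\le C_1\sqrt\tau\tag{7.4}$$
*for all $t\in[0,2\tau]$.*

*Proof.* We begin with an observation. If $v_x\ge-M-2$ and (7.4) hold at a time $t\le\tau$, then
$$v(t,x)\le(B-1)x^{3/5}\quad\text{on }[0,\ell].\tag{7.5}$$
For $0<x\le X_\tau$, Lemma 11 and $T_m>t+\tau$ force $v(t,x)<C_2x^{5/8}\le x^{3/5}$. For $x\ge X_\tau$, (7.4) gives
$$v(t,x)\le Mx+C_1C_3^{1/2}X_\tau^{5/8}\le Mx+x^{3/5}.$$
This proves (7.5).

Now consider the conditions
$$v_x\ge-M-2,\qquad v\le1-\kappa/2,\qquad\sup_{0<x\le\ell}x^{-3/5}v\le B.\tag{7.6}$$
They hold strictly at $t=0$, the third by the observation. The quantities involved are continuous in time, because $v\in C([0,2\tau],C^1)$.

Suppose (7.6) holds on $[0,T]$ with $T\le2\tau$. Lemmas 5 and 10 give (7.4) and $v_x\ge-M-1$ on $[0,T]$. So the first two conditions are strict. For $t\le\tau$, the third is strict by (7.5). For $t\ge\tau$, Lemma 10 gives $v\le(M+1)x\le(B-2)x^{3/5}$, so it is strict again.

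By continuity, (7.6) holds on all of $[0,2\tau]$, and hence so does (7.4). ∎

*Construction of the data.* Let $0<X\le X_\tau$ and $V=(C_2+M)X^{5/8}$. Take $X$ so small that $X\le1$, $V\le\tau^2/4$ and $X+2V<\ell$. Choose $\chi\in C_c^\infty(0,X+2V)$ with $\chi(X)=V$ and
$$0\le\chi'\le2V/X\ \text{ on }[0,X],\qquad-1\le\chi'\le0\ \text{ on }[X,\ell].$$
Then $0\le\chi\le V$. Since $p<8/3$,
$$\|\chi'\|_p^p\le CX^{1-3p/8}+2V\longrightarrow0\qquad(X\to0).\tag{7.7}$$

For $s\in[0,1]$, let $v_s$ be the solution with datum $\bar v+s\chi$, and let $T(s)$ be its maximal time. Each of these data is admissible, has slope at least $-M$, and is within $\tau^2/4$ of $\bar v$.

We have $T(0)>2\tau$. Since $\bar v(X)+V\ge C_2X^{5/8}$, Lemma 11 gives $T(1)\le\tau$. By Lemma 8, the set $\{s:T(s)\le2\tau\}$ is closed. It therefore has a least element $s_*$, and $s_*>0$.

For $s<s_*$, the Claim gives (7.4) for $v_s$ on $[0,2\tau]$. Letting $s\uparrow s_*$ and using Lemma 8, we obtain
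$$\|v_{s_*}(t)-\bar v\|_\infty\le C_1\sqrt\tau<\kappa/2\qquad\text{for all }t<T(s_*)\le2\tau.$$
So $v_{s_*}$ has a finite maximal time and stays below $1-\kappa/2$. By Theorem 1(a), $\|\partial_xv_{s_*}(t)\|_\infty\to\infty$ as $t\uparrow T(s_*)$.

Finally, take $\tau$ small and then $X$ small, using (7.7), and let $\zeta$ be $s_*\chi$ written in the original variables. This proves Theorem 2. ∎

## 8. Proof of Theorem 3

The equation is now $v_t=v_{xx}+\mu g$. By [3, Theorem 1.1], it has the same local theory and the same $W^2_q$ continuation criterion as (1.1), and $v^0\ge0$ implies $v\ge0$.

Suppose that $T_m<\infty$ and $0\le v\le1-\kappa$ on $[0,T_m)$. It suffices to bound $v_x$. The proof of Proposition 7, with $a\equiv1$, then bounds the $W^2_q$ norm, which is a contradiction.

Fix $T<T_m$. Below, suprema in time are over $[0,T]$, the constants $C$ are independent of $T$, and the constants $c_0$ are absolute. The Dirichlet heat semigroup satisfies, for all $t>0$,
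$$[e^{t\Delta}w]_\sigma\le c_0\min\big\{t^{-\sigma/2}\|w\|_\infty,\ t^{-(1+\sigma)/2}\|w\|_{L_1(0,\ell)}\big\},\qquad\sigma\in\{\tfrac12,\tfrac35,1,\tfrac32\}.\tag{8.1}$$
Here $[w]_{3/2}=[w_x]_{1/2}$. The constant is independent of $\ell$ by scaling.

*Step 1: the total force is bounded.* Put $F=\sup\|g\|_{L_1}$ and $N=\sup[v]_{3/5}$. Use (3.5) with $p=2$, together with (3.6) and its mirror image at $x=\ell$. This gives
$$F\le C+c_0N^{5/3}.$$
For any $h>0$, Duhamel's formula from time $(t-h)_+$, with $|v|\le1$, gives
$$N\le C+c_0h^{-3/10}+c_0\mu Fh^{1/5}.$$
Taking $h=(\mu F)^{-2}$ yields $F\le C+c_0\mu F$. Hence $F\le C$ if $\mu\le\mu_0:=1/(2c_0)$.

*Step 2: the geometry of $\Gamma$.* Put $A=2+\sup\|g\|_\infty$, which is finite by Lemma 4. Write
$$v(t)=e^{t\Delta}v^0+\mu\int_0^te^{s\Delta}g(t-s)\,ds.$$
Splitting the integral at $s=A^{-2}$ and using (8.1) gives
$$\|v_x\|_\infty\le C\log A,\qquad[v_x]_{1/2}\le CA^{1/2}.\tag{8.2}$$
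For $r\le1$, split it instead at $s=r^2$ and use only $F\le C$. This gives $v=v_1+v_2$ with $[v_1]_{3/2}\le Cr^{-1/2}$ and $[v_2]_{1/2}\le Cr^{1/2}$. With $m=\partial_xv_1(x_0)$, it follows that
$$|v(x)-v(x_0)-m(x-x_0)|\le C\sqrt{r|x-x_0|}\qquad(|x-x_0|\le r).$$

Let $z_0$, $d$ and $B_r$ be as in Section 3, with $r\le d$. For a small fixed $c>0$, we thus have $v(x)>v(x_0)-r/2$ whenever $|x-x_0|\le cr$ and $m(x-x_0)\ge0$. So every circle $\partial B_r$ contains an arc outside $D$ whose angle is a fixed $\delta\in(0,\pi)$, independent of $A$ and $T$.

*Step 3: the force is bounded.* We use Carleman's differential inequality. Extend $W$ by zero to a subharmonic function in $B_d$, and put
$$E(r)=\int_{B_r}|\nabla W|^2,\qquad\gamma=\frac\pi{2\pi-\delta}\in(\tfrac12,1).$$
Wirtinger's inequality gives $\int_{\partial B_r}W^2\le(r/\gamma)^2\int_{\partial B_r}|\partial_{\rm tan}W|^2$. Hence, for almost every $r$,
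$$E(r)=\int_{\partial B_r}W\,\partial_rW\le\frac r{2\gamma}E'(r).$$
So $r^{-2\gamma}E(r)$ is nondecreasing.

Caccioppoli's inequality, (3.2) and (8.2) give $E(d/2)\le C(d\log A)^2$. Subharmonicity and Wirtinger's inequality give $\sup_{B_r}W^2\le CE(2r)$. Therefore
$$\sup_{B_r}W\le C(r/d)^\gamma\,d\log A\qquad(r\le d/4).$$

Take $r=c\min\{d,1/A\}$ with $c$ small. By (8.2), $r^{1/2}[v_x]_{1/2}$ is small. In coordinates adapted to its tangent at $z_0$, the curve $\Gamma\cap B_r$ is then part of a graph with bounded scaled $C^{1,1/2}$ norm. So (3.3) holds with a constant independent of the slope, and it yields
$$A\le2+CA^{2-2\gamma}(\log A)^2.$$
Since $2-2\gamma<1$, $A$ is bounded independently of $T$. By (8.2), so is $v_x$. ∎

## References

1. J. Escher, Ph. Laurençot, Ch. Walker, *Dynamics of a free boundary problem with curvature modeling electrostatic MEMS*, Trans. Amer. Math. Soc. 367 (2015); arXiv:1302.6026.
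2. J. Escher, Ph. Laurençot, Ch. Walker, *Finite time singularity in a free boundary problem modeling MEMS*, C. R. Math. 351 (2013), 807–812; arXiv:1305.7407.
3. J. Escher, Ph. Laurençot, Ch. Walker, *A parabolic free boundary problem modeling electrostatic MEMS*, Arch. Ration. Mech. Anal. 211 (2014); arXiv:1211.5973 (whose numbering we use).
4. Ph. Laurençot, Ch. Walker, *Some singular equations modeling MEMS*, Bull. Amer. Math. Soc. 54 (2017), 437–479.
5. Ph. Laurençot, Ch. Walker, *Finite time singularity in a MEMS model revisited*, Z. Anal. Anwend. 37 (2018), 209–219; arXiv:1612.05761.
6. Ph. Laurençot, Ch. Walker, *Touchdown is the only finite time singularity in a three-dimensional MEMS model*, Ann. Math. Blaise Pascal 27 (2020), 65–81; arXiv:1807.09017.
7. D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
8. O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, *Linear and Quasi-linear Equations of Parabolic Type*, Amer. Math. Soc., 1968.
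9. B. Andrews, J. Clutterbuck, *Lipschitz bounds for solutions of quasilinear parabolic equations in one space variable*, J. Differential Equations 246 (2009).
10. H. Ishii, P.-L. Lions, *Viscosity solutions of fully nonlinear second-order elliptic partial differential equations*, J. Differential Equations 83 (1990).
11. P. Marcellini, K. Miller, *Elliptic versus parabolic regularization for the equation of prescribed mean curvature*, J. Differential Equations 137 (1997).
12. W.-M. Ni, P. E. Sacks, J. Tavantzis, *On the asymptotic behavior of solutions of certain quasilinear parabolic equations*, J. Differential Equations 54 (1984).
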